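\documentclass[letterpaper,twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rems}[Thm]{Remarks}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Defs}[Thm]{Definitions}
\numberwithin{equation}{Thm}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\normgen}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\fox}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NG}{\mathcal{N}(G)}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\VFL}{VFL}

\begin{document}

\title{$L^2$-Betti numbers of one-relator groups\\ by Magnus induction}
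\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dicks--Linnell formula for the $L^2$-Betti numbers
of one-relator groups and surface-plus-one-relation groups, with or without
torsion. The calculation needs only Fox derivatives, HNN extensions and the
basic properties of von Neumann dimension. It uses no orderability, no case of
the Atiyah conjecture, and no previous theorem about one-relator groups.
\end{abstract}

\section{Notation and background}\label{Sbackground}

For a set $X$, we write $\abs{X}$ for the number of its elements, with
$\abs{X}=\infty$ whenever $X$ is infinite. We put $\frac1\infty=0$ and
$[x,y]=xyx^{-1}y^{-1}$. Vectors are rows, and matrices act on them from the
right.

For a group $G$, let $l^2(G)$ be the Hilbert space with orthonormal basis $G$.
It is a $\CC G$-bimodule. The bounded operators on $l^2(G)$ that commute with
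the right $G$-action form the von Neumann algebra $\NG$, and evaluation at $1$
embeds $\NG$ in $l^2(G)$ as a right $\CC G$-module. The {\it $L^2$-Betti
numbers} of $G$ are
$$b_j^{(2)}(G):=\dim_{\NG}\Tor_j^{\CC G}(\NG,\CC).$$
The ring of affiliated operators, which is used in~\cite{DL}, gives the same
numbers; see~\cite[Theorem~8.29]{Lueck}. We need three foundational facts, which
can be found in Theorems~1.12, 6.7 and~6.54(8) of~\cite{Lueck}, respectively.

\begin{enumerate}[(D1)]
\item A closed left $G$-invariant subspace $V$ of $l^2(G)^n$ has dimension
$$\dim_GV:=\textstyle\sum_{i=1}^n\norm{\pr_V(\varepsilon_i)}^2,$$
where $\pr_V$ is the orthogonal projection and
$\varepsilon_1,\dots,\varepsilon_n$ is the standard basis of $\CC G^n$. This is
zero only for $V=0$. If there is an injective bounded $G$-map $V\to W$ between
two such spaces, then $\dim_GV\le\dim_GW$.
\item The function $\dim_{\NG}$, from left $\NG$-modules to $[0,\infty]$, is
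additive on short exact sequences. For an idempotent $e\in\CC G$, its value on
$\NG e$ is the coefficient of $1$ in $e$.
\item $b_0^{(2)}(G)=\frac1{\abs{G}}$.
\end{enumerate}

Suppose that $G=\gen{X\mid R}$. The {\it Fox derivatives} of words in $X$ are
determined by $\fox{y}{x}=\delta_{x,y}$ for $x,y\in X$ and
$\fox{(uv)}{x}=\fox ux+u\fox vx$. They obey the chain rule, and we take their
values in $\ZZ G$. The Cayley graph, with vertex set $G$ and edge set
$G\times X$, has augmented chain complex
$\oplus_X\ZZ G\to\ZZ G\to\ZZ\to0$. The path that starts at $1$ and spells a word
$u$ has chain $(\fox ux)_{x\in X}$, and the chains of the words in $R$ generate
the left $\ZZ G$-module of cycles. We shall also use the fact that the base
group of an HNN extension embeds in the extension. See~\cite{LS} for all of
this.

Finally, $G$ is {\it of type $\VFL$} if, for some subgroup $L$ of finite index,
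$\ZZ$ has a finite resolution by finitely generated free $\ZZ L$-modules. The
alternating sum of their ranks, divided by $[G:L]$, is then the {\it Euler
characteristic} $\chi(G)$. To recognize our answers as Euler characteristics,
and for no other purpose, we quote the following;
see~\cite{Allenby} and~\cite[Section~4]{ADL}.

\begin{enumerate}
\item[(P)] If $\beta$ is a nontrivial element of a free group or of a closed
orientable surface group, and $m$ is a positive integer, then $\beta$ has order
exactly $m$ in some finite quotient of that group.
\end{enumerate}

\section{Summary of results}\label{Ssummary}

Dicks and Linnell~\cite[Theorems~4.2 and~5.1]{DL} proved that
\begin{equation}\label{Ebetti}
b_j^{(2)}(G)=\begin{cases}
\max\{\chi,0\}\ \ (=\frac1{\abs{G}})&\text{if $j=0$,}\\
\max\{-\chi,0\}&\text{if $j=1$,}\\
0&\text{if $j\ge2$,}
\end{cases}
\end{equation}
whenever $G$ is a one-relator group or a {\it surface-plus-one-relation group},
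that is, the quotient of the fundamental group of a connected orientable surface
by the normal closure of one element. Here $\chi=\chi(G)$ if $G$ is finitely
generated, and $\chi=-\infty$ otherwise. We reprove both theorems in full, as
Theorems~\ref{Tonerelator} and~\ref{Tors}. The separate results on
left-orderable groups in~\cite[Section~6]{DL} are not considered here.

For one-relator groups, the argument in~\cite{DL} rests on Lyndon's identity
theorem, the Brodski\u{\i}--Howie theorem on local indicability, the Burns--Hale
theorem, a structure theorem of Fischer, Karrass and Solitar, Linnell's theorem
on orderable quotients~\cite{Linnell92}, and the strong Atiyah conjecture for
virtually free groups. For surfaces it needs, in addition, theorems of
Hempel~\cite{Hempel} and Howie~\cite{Howie04} and a form of the almost stability
theorem.

Two other routes have since appeared. One is to quote the strong Atiyah
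conjecture for one-relator groups, proved by Jaikin-Zapirain and
L\'opez-\'Alvarez~\cite{JL}; see~\cite[Lemma~4.4]{EF} for this deduction in the
torsion-free case. The other, due to Poulin and Wr\'obel~\cite{PW}, recovers
$b_1^{(2)}$ from a calculation of cost. It uses local indicability, Conradian
orders, the Weinbaum--Howie subword theorem, and inequalities of Gaboriau and
Peterson--Thom.

We replace these ingredients with a single induction. Suppose that
$G=\gen{X\mid q^m}$, where $q$ is cyclically reduced and is not a proper power.
Theorem~\ref{Tfox} asserts that
\begin{center}
{\it if $x$ occurs in $q$, then right multiplication by $\fox qx$ is injective
on $l^2(G)$.}
\end{center}
This statement implies the Freiheitssatz, so it supplies the HNN decomposition
needed for its own inductive step. Since we differentiate $q$ rather than $q^m$,
torsion requires no separate treatment.

Section~\ref{Sregular} shows that injectivity on $l^2(G)$ can be read off from a
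leading term, and that it implies~\eqref{Ebetti}. Section~\ref{Sonerelator}
contains the induction. In Section~\ref{Sors}, the surface case reduces to the
observation that a certain $2\times2$ matrix has a triangular leading term.

\begin{Rems}
The rewriting in Section~\ref{Sonerelator} is a variant of the method of
Magnus~\cite{Magnus}, in the HNN form due to Moldavanski\u{\i} and
McCool--Schupp; see~\cite[\S IV.5]{LS}. Choosing the rewriting from a cyclic
cover of a graph is an idea taken from the tower arguments of
Howie~\cite{Howie81}; see also~\cite{Linton}.

For $1\times1$ matrices, Lemma~\ref{Lleading} is a special case
of~\cite[Theorem~4]{Linnell92}. We prove it directly. Leading terms of Fox
Jacobians are also used in~\cite[Section~3]{KKW}. The deduction of freeness in
Lemma~\ref{Ljacobian}(i) is in the spirit of the $L^2$-Freiheitssatz of Peterson
and Thom~\cite[Corollary~4.7]{PT}.

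The work closest to Theorem~\ref{Tfox} seems to be that of Kielak and
Linton~\cite[Section~4]{KL}, who calculate $L^2$-Betti numbers along hierarchies
with $L^2$-independent edge groups. Their Example~4.2 amounts to the case $m=1$
of Theorem~\ref{Tfox}, but they deduce it from~\cite{DL} and~\cite{JL}.
\hfill\qed
\end{Rems}

\section{Preliminary results about regular matrices}\label{Sregular}

\begin{Defs}
An $n\times n$ matrix $A$ over $\CC G$ will be called {\it regular} if the map
$v\mapsto vA$ is injective on $l^2(G)^n$. For $n=1$ we speak of a regular
element.

If the entries of $A$ lie in $\CC H$ for a subgroup $H$, then $A$ is regular
over $G$ if and only if it is regular over $H$, because $l^2(G)$ is the Hilbert
sum of the spaces $l^2(gH)$. Products of regular matrices are regular, and so
are triangular matrices with regular diagonal entries.

A homomorphism $\phi\colon G\to\ZZ$ grades $\CC G$, with $g\in G$ in degree
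$\phi(g)$. The {\it leading term} of a nonzero matrix is its nonzero homogeneous
component of largest degree.
\hfill\qed
\end{Defs}

\begin{Lem}\label{Lleading}
Let $\phi\colon G\to\ZZ$ be a homomorphism, and let $A$ be a nonzero $n\times n$
matrix over $\CC G$. If the leading term of $A$ is regular, then $A$ is regular.
\end{Lem}

\begin{proof}
Write $A=A_0+\dots+A_k$, where $k\ge1$, each $A_i$ is homogeneous of degree
$p+i$ (possibly zero), and $A_k$ is regular. Let
$K=\{v\in l^2(G)^n\mid vA=0\}$.

For $z\in\CC$ with $\abs{z}=1$, the rule $g\mapsto z^{\phi(g)}g$ defines a
unitary operator $U_z$ on $l^2(G)^n$. The space $K_z:=U_z(K)$ is closed and left
$G$-invariant. Since $U_z$ fixes each $\varepsilon_i$, we have
$\dim_GK_z=\dim_GK$. Since $U_z(vA_i)=z^{p+i}U_z(v)A_i$, we have
$\sum_iz^ivA_i=0$ for all $v\in K_z$.

Choose distinct $z_1,\dots,z_N$ on the unit circle. Given $v_j\in K_{z_j}$, put
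$w_l:=\sum_{j=1}^Nz_j^{\,l}v_j$. Then, for all $l\ge0$,
$$w_lA_0+w_{l+1}A_1+\dots+w_{l+k}A_k
=\textstyle\sum_jz_j^{\,l}\sum_iz_j^{\,i}v_jA_i=0.$$
Suppose that $w_0=\dots=w_{k-1}=0$. As $A_k$ is regular, the recurrence forces
every $w_l$ to vanish. As the Vandermonde matrix is invertible, every $v_j$
vanishes. Thus the bounded $G$-map
$$K_{z_1}\oplus\dots\oplus K_{z_N}\to l^2(G)^{nk},\qquad
(v_1,\dots,v_N)\mapsto(w_0,\dots,w_{k-1}),$$
is injective. By (D1), $N\dim_GK\le nk$. Since $N$ is arbitrary, $K=0$.
\end{proof}

\begin{Lem}\label{Ljacobian}
Let $G=\gen{X\mid q_1^{m_1},\dots,q_n^{m_n}}$, where $n\ge0$ and the $m_i$ are
positive integers. Let $J$ be the $n\times X$ matrix $(\fox{q_i}{x})$, and
suppose that the columns indexed by some $n$-element subset $X_0$ of $X$ form a
regular matrix. Put $\chi:=1-\abs{X}+\sum_i\frac1{m_i}$.
\begin{enumerate}[\normalfont(i)]
\item $X-X_0$ freely generates a free subgroup of $G$.
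\item The image of $q_i$ generates a subgroup $C_i$ of $G$ of order $m_i$, and
there is an exact sequence of left $\ZZ G$-modules
\begin{equation}\label{Eresolution}
0\longrightarrow\oplus_{i=1}^n\ZZ[G/C_i]\longrightarrow\oplus_X\ZZ G
\longrightarrow\ZZ G\longrightarrow\ZZ\longrightarrow0.
\end{equation}
\item The $L^2$-Betti numbers of $G$ are given by~\eqref{Ebetti}.
\item If $X$ is finite and the $C_i$ map injectively to some finite quotient of
$G$, then $G$ is of type $\VFL$ and $\chi(G)=\chi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\sigma_i:=1+q_i+\dots+q_i^{m_i-1}\in\ZZ G$, and let
$P:=\oplus_i\ZZ G\sigma_i\subseteq\ZZ G^n$. The chain of $q_i^{m_i}$ is
$\sigma_i$ times the $i$th row of $J$. Hence the cycles of the Cayley graph are
precisely the vectors $\lambda J$ with $\lambda\in P$.

(i) If a cycle $\lambda J$ involves no edge labelled by $X_0$, then $\lambda=0$
by regularity. So the edges labelled by $X-X_0$ form a forest, and no nonempty
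reduced word in $X-X_0$ spells a closed path.

(ii) Since $J$ is injective on $\ZZ G^n$, it maps $P$ isomorphically onto the
module of cycles. Let $k=\abs{C_i}$, a divisor of $m_i$. The chain of $q_i^k$ is
a cycle, so $1+q_i+\dots+q_i^{k-1}\in\ZZ G\sigma_i$, again by injectivity.
Applying the augmentation map shows that $m_i$ divides $k$. Thus $k=m_i$ and
$\ZZ G\sigma_i\simeq\ZZ[G/C_i]$.

(iii) By (ii), $e_i:=\frac1{m_i}\sigma_i$ is an idempotent in which $1$ has
coefficient $\frac1{m_i}$. Over $\CC$, the sequence~\eqref{Eresolution} becomes
a projective resolution, and $\Tor_*^{\CC G}(\NG,\CC)$ is the homology of
$$0\longrightarrow\oplus_i\NG e_i\xrightarrow{\ J\ }\oplus_X\NG
\longrightarrow\NG\longrightarrow0.$$
Here $J$ is injective, since $\NG\subseteq l^2(G)$. Hence $b_j^{(2)}(G)=0$ for
$j\ge2$, and (D2) gives $b_0^{(2)}(G)-b_1^{(2)}(G)=\chi$, also when
$\abs{X}=\infty$. If $G$ is infinite, then $b_0^{(2)}(G)=0$ by (D3). If $G$ is
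finite, then $\CC$ is $\CC G$-projective and $b_1^{(2)}(G)=0$. In both cases we
obtain~\eqref{Ebetti}.

(iv) The kernel $L$ of the map to the finite quotient acts freely on $G/C_i$,
with $[G:L]/m_i$ orbits. So~\eqref{Eresolution} is a resolution by finitely
generated free $\ZZ L$-modules, and the alternating sum of the ranks is
$[G:L]\chi$.
\end{proof}

\section{One-relator groups}\label{Sonerelator}

\begin{Thm}\label{Tfox}
Let $G=\gen{X\mid q^m}$, where $m$ is a positive integer and $q$ is a cyclically
reduced word that is not a proper power. For each $x\in X$ that occurs in $q$,
the element $\fox qx$ of $\ZZ G$ is regular.
\end{Thm}

\begin{proof}
Generators that do not occur in $q$ split off as a free factor of $G$, so we may
assume that every element of $X$ occurs. Let $\rho(q)$ be the length of $q$
minus the number of generators that occur in it. We use induction on $\rho(q)$.
If $\rho(q)=0$, then each generator occurs just once, and $\fox qx\in\pm G$ is
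regular. Suppose that $\rho(q)>0$.

\medskip

{\it Step 1. Rewriting $q$.}
Take a circle with a base vertex, subdivided into oriented edges that are
labelled by elements of $X$ so as to spell $q$. Glue together all edges with the
same label, respecting orientations, and identify vertices only as this
requires. The result is a finite connected graph $\Gamma$ with edge set $X$.

The word $q$ traces a cyclically reduced closed path that crosses every edge of
$\Gamma$, so every vertex has valence at least two. If $\Gamma$ were a circle,
then $q$, not being a proper power, would go round it just once, and $\rho(q)$
would be zero. Hence $\mathrm{H}^1(\Gamma;\ZZ)$ has rank at least two, and some
cochain $\phi\colon X\to\ZZ$ vanishes on the closed path $q$ without being a
coboundary. We extend $\phi$ to a homomorphism on the free group on $X$; thus
$\phi(q)=0$.

Define the {\it height} of a vertex of the original circle to be the value of
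$\phi$ on the corresponding prefix of $q$. An edge with label $x$ points from
some height $i$ to height $i+\phi(x)$; relabel it with a new letter $x_i$. The
circle now spells a word $q'$. Erasing the subscripts gives back $q$, so $q'$ is
cyclically reduced and is not a proper power. If each $x$ received only one
subscript, then height would descend to a function on the vertices of $\Gamma$,
with coboundary $\phi$. So some $x$ receives at least two subscripts, and
$\rho(q')<\rho(q)$.

\medskip

{\it Step 2. An HNN extension.}
Let $\mu(x)$ and $\nu(x)$ be the least and the greatest subscripts that $x$
receives, and put
$$X':=\{x_i\mid x\in X,\ \mu(x)\le i\le\nu(x)\},\qquad
H:=\gen{X'\mid (q')^m}.$$
By the induction hypothesis and Lemma~\ref{Ljacobian}(i), any subset of $X'$
that omits a letter occurring in $q'$ freely generates a free subgroup of $H$.
This applies to $X'-\{x_{\nu(x)}\mid x\in X\}$ and to
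$X'-\{x_{\mu(x)}\mid x\in X\}$. Therefore
$$E:=\gen{X',s\mid (q')^m,\ \ sx_is^{-1}=x_{i+1}\ \
(x\in X,\ \mu(x)\le i<\nu(x))}$$
is an HNN extension of $H$, and $H\le E$.

The relations involving $s$ say that $s^{-i}x_is^{i+\phi(x)}$ does not depend
on $i$. Call this element $x$, and eliminate $X'$ by means of
\begin{equation}\label{Esub}
x_i=s^i\,x\,s^{-i-\phi(x)}.
\end{equation}
A letter of $q'$ that is read from height $h$ to height $h'$ becomes
$s^hx^{\pm1}s^{-h'}$. The powers of $s$ therefore cancel, and $q'$ becomes $q$.
Thus $E=\gen{X,s\mid q^m}=G*\gen{s}$.

\medskip

{\it Step 3. The leading term.}
Extend $\phi$ to a homomorphism $E\to\ZZ$ by setting $\phi(s)=1$.
By~\eqref{Esub}, $\phi$ vanishes on $H$, and the chain rule gives
$$\fox qx=\sum_{i=\mu(x)}^{\nu(x)}\fox{q'}{x_i}\,s^i\quad\text{in }\ZZ E.$$
The $i$th summand is homogeneous of degree $i$. The last summand is regular over
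$E$, by the induction hypothesis and the inclusion $H\le E$. By
Lemma~\ref{Lleading}, $\fox qx$ is regular over $E$, and hence over $G$.
\end{proof}

For an element $r$ of a group $F$, let $\exp_F(r)$ denote the supremum of the
positive integers $m$ for which $r$ is an $m$th power in $F$.

\begin{Thm}[Dicks--Linnell]\label{Tonerelator}
Let $F$ be the free group on a set $X$, let $r\in F$, and let $G=\gen{X\mid r}$.
Put $m:=\exp_F(r)$ and $\chi:=1-\abs{X}+\frac1m$. Then~\eqref{Ebetti} holds. If
$X$ is finite, then $G$ is of type $\VFL$ and $\chi(G)=\chi$.
\end{Thm}

\begin{proof}
If $r=1$, then $m=\infty$, and we apply Lemma~\ref{Ljacobian} with $n=0$.
Otherwise $m<\infty$, and $r$ is conjugate to $q^m$ for some nonempty cyclically
reduced word $q$ that is not a proper power. By Theorem~\ref{Tfox},
Lemma~\ref{Ljacobian} applies with $n=1$. The finite quotient required in its
part (iv) is provided by (P).
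\end{proof}

\section{Surface-plus-one-relation groups}\label{Sors}

A connected surface that is not closed has free fundamental group. So
Theorem~\ref{Tonerelator} covers such surfaces, as well as the sphere and the
case where the added relator is trivial. The following result deals with the
remaining cases.

\begin{Thm}[Dicks--Linnell]\label{Tors}
Let $S$ be the fundamental group of a closed orientable surface of genus
$g\ge1$, let $\alpha\in S-\{1\}$, and let $G=S/\normgen{\alpha}$. Then
$m:=\exp_S(\alpha)$ is finite. With $\chi:=\min\{2-2g+\frac1m,\,0\}$, we have
the following.
\begin{enumerate}[\normalfont(i)]
\item $G$ is of type $\VFL$, and $\chi(G)=\chi$.
\item For every nonzero ring $Q$ in which $m$ is invertible, the cohomological
dimension $\cd_QG$ equals $\min\{2,g\}$.
\item $b_1^{(2)}(G)=-\chi$, and $b_j^{(2)}(G)=0$ for $j\ne1$.
\end{enumerate}
\end{Thm}

The proof follows two lemmas, in which we assume that $g\ge2$.

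\begin{Not}\label{Nsurface}
Write the standard presentation as $S=\gen{t,a,Y\mid r}$ with $r=[t,a]w$, where
$\abs{Y}=2g-2$ and $w$ is the product of the other $g-1$ commutators. Let
$\phi\colon S\to\ZZ$ be the exponent sum in $t$. A subscript $i$ on $a$, $w$,
$Y$, or an element of $Y$, indicates the image under $u\mapsto t^iut^{-i}$.

The group $\ker\phi$ is generated by the $a_i$ and the $Y_i$, for $i\in\ZZ$,
with defining relations $a_{i+1}=w_i^{-1}a_i$. It is therefore free on
$\{a_0\}\cup\bigcup_iY_i$. For $k\ge0$, let $B_k$ be the subgroup with basis
$$W_k:=\{a_0\}\cup Y_0\cup\dots\cup Y_{k-1}.$$
It contains $a_0,\dots,a_k$. Hence every element of $\ker\phi$ is conjugate, by
a power of $t$, to an element of some $B_k$.
\hfill\qed
\end{Not}

The first lemma is known as Hempel's trick; see~\cite{Hempel}
and~\cite[Proposition~2.1]{Howie04}. We include a proof, which is a shortened
form of the algebraic one in~\cite[Sections~5 and~6]{ADL}.

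\begin{Lem}\label{LHempel}
The exponent $m$ is finite, and the standard presentation can be chosen so that
there exist $k\ge1$ and a cyclically reduced word $q'$ in $W_k$ with the
following properties.
\begin{enumerate}[\normalfont(i)]
\item $\alpha$ is conjugate to $(q')^m$, and $q'$ is not a proper power.
\item For some $y\in Y$, the letter $y_{k-1}$ occurs in $q'$.
\item The natural map from $H:=\gen{W_k\mid(q')^m}$ to $G$ is injective.
\end{enumerate}
\end{Lem}

\begin{proof}
Replacing $(t,a)$ with $(ta^{\pm1},a)$ or with $(t,at^{\pm1})$ does not change
$[t,a]$. By the Euclidean algorithm, we can thus arrange that $\phi(\alpha)=0$.
All roots of $\alpha$ then lie in the free group $\ker\phi$. So $m<\infty$, and
$\alpha=\beta^m$ for some $\beta\in\ker\phi$ that is not a proper power.

Let $k$ be least such that $B_k$ contains an $S$-conjugate of $\beta$. If $k=0$,
then $\beta$ is conjugate to $a^{\pm1}$. In that case we permute the commutators
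in $r$ cyclically, so that the old $a$ becomes an element of $Y$. For the new
presentation we still have $\phi(\beta)=0$, and abelianizing shows that
$k\ne0$. We may therefore assume that $k\ge1$. Let $q'$ be a cyclically reduced
word in $W_k$ that represents a conjugate of $\beta$. Then (i) holds, and (ii)
follows from the minimality of $k$.

By (ii), Theorem~\ref{Tfox} and Lemma~\ref{Ljacobian}(i), $B_{k-1}$ embeds in
$H$. Now $B_k$ has a second basis, $\{a_1\}\cup Y_0\cup\dots\cup Y_{k-1}$, and
deleting $Y_0$ from it leaves a basis of $tB_{k-1}t^{-1}$. By the minimality of
$k$, the cyclically reduced form of $q'$ in the second basis involves a letter
of $Y_0$. So $tB_{k-1}t^{-1}$ embeds in $H$ for the same reason. Therefore
$$\gen{W_k,t\mid(q')^m,\ \ ta_0t^{-1}=w_0^{-1}a_0,\ \
tx_it^{-1}=x_{i+1}\ \ (x\in Y,\ 0\le i\le k-2)}$$
is an HNN extension of $H$. Eliminating the $x_i$ with $i\ge1$ shows that this
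group is $G$, which proves (iii).
\end{proof}

Let $q$ be the word in $\{t,a\}\cup Y$ obtained from $q'$ by substituting $a$
for $a_0$, and $t^ixt^{-i}$ for $x_i$ when $x\in Y$. Then
$G=\gen{t,a,Y\mid r,\,q^m}$.

\begin{Lem}\label{Lminor}
In the matrix of Fox derivatives of $r$ and $q$, the columns indexed by $a$ and
$y$ form a regular matrix over $\CC G$.
\end{Lem}

\begin{proof}
By the chain rule, the matrix in question is
$$\begin{pmatrix}\fox ra&\fox ry\\[5pt]\fox qa&\fox qy\end{pmatrix}=
\begin{pmatrix}t-[t,a]&[t,a]\fox wy\\[5pt]
\fox{q'}{a_0}&\sum_{i=0}^{k-1}\fox{q'}{y_i}\,t^i\end{pmatrix}.$$
The homomorphism $\phi$ passes to $G$, where it vanishes on $H$ and on $[t,a]$.
Multiply the first row on the left by $t^{-1}$ and the second by $t^{1-k}$; this
does not affect regularity. No positive degrees now occur, and the component of
degree zero has the form
$$\begin{pmatrix}1&0\\[3pt] \ast&t^{1-k}\fox{q'}{y_{k-1}}\,t^{k-1}\end{pmatrix}.$$
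Its diagonal entries are regular, by Theorem~\ref{Tfox} and
Lemma~\ref{LHempel}. So Lemma~\ref{Lleading} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tors}]
Suppose first that $g\ge2$. By Lemma~\ref{Lminor}, we can apply
Lemma~\ref{Ljacobian} with $(q_1,m_1)=(r,1)$ and $(q_2,m_2)=(q,m)$. The number
$\chi$ in that lemma is $2-2g+\frac1m$, which is negative. This gives (iii) and,
with (P), it gives (i).

The sequence~\eqref{Eresolution} splits over $\ZZ$, so it remains exact when
tensored with $Q$. Since $m$ is invertible in $Q$, we obtain a projective
$QG$-resolution of $Q$ of length two. Thus $\Tor_2^{QG}(Q,Q)$ is the kernel of
the map $Q^2\to Q^{2g}$ whose rows are the exponent sums of $r$ and of $q^m$.
The first row is zero, so the kernel is nonzero, and $\cd_QG=2$.

Now suppose that $g=1$. Then $S\simeq\ZZ^2$, $m$ is finite, and
$G=\gen{x}\times C$ with $x$ of infinite order and $C$ cyclic of order $m$. The
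finite-index subgroup $\gen{x}$ gives (i). We have an exact sequence
$$0\longrightarrow\ZZ[G/C]\xrightarrow{\ x-1\ }\ZZ[G/C]\longrightarrow\ZZ
\longrightarrow0,$$
which becomes a projective resolution over $Q$, and over $\CC$. It shows that
$\cd_QG\le1$ and that $\Tor_1^{QG}(Q,Q)\simeq Q$, whence (ii). Finally, $x-1$ is
regular by Lemma~\ref{Lleading}, so $b_j^{(2)}(G)=0$ for $j\ge1$; and
$b_0^{(2)}(G)=0$ by (D3).
\end{proof}

\end{document}
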